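\documentclass[epjc3,twocolumn,nopacs]{svjour3}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[utf8]{inputenc}
\journalname{Eur. Phys. J. C}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{UFO models at two loops -- Rational terms of infrared origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The UFO~2.0 format lets one-loop programs work with four-dimensional numerators, the missing terms being restored by local $R_2$ vertices. This method is known to extend to all loop orders for infrared-finite amplitudes. We show that it fails for on-shell QCD amplitudes at two loops. For $gg\to H$ we derive the missing term in closed form and prove that local counterterms and multiplicative infrared factors cannot reproduce it. We then give two remedies, valid for the diagrams with a closed massive loop at any multiplicity of massless partons and colour singlets. The first is an explicit, process-independent subtraction formula. The second is a rewriting of the model, needing one new particle attribute, after which local counterterms and the standard infrared subtraction give the correct finite remainder.
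\end{abstract}

\section{Introduction}

Most automated loop calculations build the numerators of Feynman diagrams in four dimensions and keep only the denominators in $d=4-2\ep$ dimensions. At one loop the error comes from ultraviolet (UV) poles alone~\cite{BDDP}, and it is corrected by the process-independent $R_2$ vertices~\cite{OPP}. For this reason a model file can hold everything that a one-loop program needs. Version~2.0 of the UFO format~\cite{UFO1,UFO2} standardises these vertices, in a syntax that is meant to serve at higher orders too.

Whether vertices suffice beyond one loop is only partly known. Pozzorini, Zhang and Zoller proved that the two-loop rational terms of UV origin are local~\cite{PZZ}. These terms were then derived for Yang--Mills and spontaneously broken theories~\cite{LPZZ1,LPZZ2}, and Duhr and Thakkar extended the locality theorem to all loop orders~\cite{DT}. Two-loop tools are being built on this basis~\cite{PSZ,LZ}. All these theorems assume that infrared (IR) divergences are absent or do not interfere. There are indications that rational terms of IR origin cancel in QED~\cite{Zhang}, but the general two-loop question is left open in~\cite{LPZZ1,DT}.

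The closest work on the IR side is that of Georgoudis and Page~\cite{GP}. Using the subtractions of~\cite{AS}, they reduce two-loop integrals whose numerators vanish in four dimensions to soft, collinear and UV pieces, the collinear ones being one-fold integrals of one-loop functions. In their application, the five-gluon all-plus amplitude, the soft and collinear pieces cancel against the usual IR subtraction, up to scheme-dependent logarithms. Other methods avoid the question, by evaluating numerators in more than four dimensions~\cite{GKM,Abreu} or by making the integrand locally finite~\cite{AKSV}.

We show here that the rational terms of IR origin do not cancel in QCD, and we determine them for diagrams with a closed massive loop. With a four-dimensional numerator, such a loop violates its Ward identities by non-local terms of order $\ep$, which the soft and collinear poles of the second loop make visible.

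In section~\ref{sec:setup} we define the models and counterterms. In section~\ref{sec:IR} we derive the subtraction formula~\eqref{eq:main}, which gives the correct finite remainder from four-dimensional numerators at any multiplicity. Section~\ref{sec:H} applies it to $gg\to H$ and proves that no counterterm file can replace it. In section~\ref{sec:cure} we show that the effect disappears when massive fermions are stored in second-order form, and we describe the corresponding extension of the format. We conclude in section~\ref{sec:concl}.

\section{UFO models beyond one loop}\label{sec:setup}

\subsection{Models and amplitudes}

We split $d$-dimensional objects as $\bar q=q+\tilde q$, where $q$ is four-dimensional. We use $D_\mu=\partial_\mu-ig_sA^a_\mu T^a$, $a_s=g_s^2/(16\pi^2)$ and the measure
\begin{equation}
[\dd\bar q]=(\mu^2e^{\gamma_E})^\ep\,\frac{\dd^d\bar q}{i\pi^{d/2}}\,.
\end{equation}

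The models consist of massless QCD in the Feynman gauge, together with any set of minimally coupled massive scalars and Dirac fermions, which we call heavy. Colour-singlet bosons appear as external fields. They couple to pairs of heavy fields through arbitrary local gauge-invariant vertices, and to massless quarks through non-derivative bilinears. As in~\cite{DT}, we exclude $\gamma_5$ and Levi-Civita tensors.

The external states are massless partons, with incoming momenta $p_i$ and wave functions $\phi_i$, and singlets whose momenta are not light-like. The kinematics is generic, and $s_{ij}=2p_i\cdot p_j$. We use the 't~Hooft--Veltman scheme. External states are thus four-dimensional, and each open quark line is projected on the unit element of the $(d-4)$-dimensional Dirac algebra~\cite{Abreu}.

We compare two calculations. Barred amplitudes have $d$-dimensional numerators and UV counterterms. Unbarred ones have four-dimensional numerators, and both UV and rational counterterms. In the unbarred case we define the following objects, and likewise in the barred case.
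\begin{itemize}
\item $V$ is the set of vertex functions of gluons and singlets generated by one heavy loop, counterterms included.
\item $\cA_1$ is the sum of the tree diagrams with exactly one vertex taken from $V$.
\item $\cA_2$ is the sum of the two-loop diagrams with at least one heavy loop, and of their counterterm diagrams.
\end{itemize}
All amplitudes are amputated. For processes induced by a heavy loop, such as the production of Higgs bosons and jets through a top loop, $\bar\cA_1$ and $\bar\cA_2$ are the complete one- and two-loop QCD amplitudes.

\subsection{Counterterms}\label{sec:ct}

We rely on the following theorem~\cite{PZZ,DT}. Let $G$ be a one-particle irreducible graph with one or two loops, a polynomial numerator and no IR divergence. Its $\overline{\rm MS}$-renormalised value is
\begin{equation}\label{eq:UV}
\mathbf{R}\,\bar G=G+\sum_{\gamma}U_\gamma*(G/\gamma)+U_G+\cO(\ep)\,.
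\end{equation}
The sum runs over the divergent proper subgraphs, and $U_\gamma*(G/\gamma)$ is the graph with $\gamma$ replaced by the vertex $U_\gamma$. Each $U$ is a polynomial in the propagator masses and in the momenta entering it, including their $(d-4)$-dimensional parts.

The theorem is stable under finite changes of the one-loop counterterms. Suppose that we add local vertices to the two calculations that are regular at $\ep=0$, and that agree when $\ep$ and all $(d-4)$-dimensional components vanish. Their insertions in an IR-finite one-loop graph differ only through UV poles, hence by a polynomial plus $\cO(\ep)$. We absorb that polynomial in $U_G$.

We use this freedom to impose, in both calculations and exactly in $\ep$, the following condition.
\begin{quote}
(Z) The heavy-loop two-gluon function vanishes through second order in the momentum, and the three-gluon function through first order.
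\end{quote}
In $d$ dimensions this is the usual zero-momentum subtraction of heavy particles~\cite{CWZ}. It is achieved by a multiple of $G^a_{\mu\nu}G^{a\mu\nu}$, so that $\bar V$ is gauge invariant.

\section{Rational terms of infrared origin}\label{sec:IR}

\subsection{The subtraction formula}

The formula involves two one-loop objects, both linear in $V$ and both with four-dimensional legs. Throughout, $z'=1-z$.

The soft object $\mathcal S_{ij}$ is $\cA_1$ with the replacements $\phi_i\to T^a\sigma_i^\alpha$ and $\phi_j\to T^a\sigma_{j\alpha}$, summed over $a$ and $\alpha$. For a quark or antiquark, $\sigma^\alpha=2p^\alpha\phi$. For a gluon of polarisation $e^\beta$,
\begin{equation}\label{eq:sigma}
(\sigma^{\alpha})^\beta=2p^\alpha e^\beta-e^\alpha p^\beta\,.
\end{equation}

For the collinear object we replace parton $i$ by two legs. One is a parton of the same kind, with momentum $z'p_i$ and wave function $\phi$. The other is a gluon with colour $a$, momentum $zp_i$ and polarisation $p_i$. Let $\cB_i^a(z;\phi)$ be the sum of the trees with one vertex from $V$, omitting those in which these two legs merge into a single line of momentum $p_i$. We set
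\begin{equation}
W_i(z)=\frac{z}{g_s}\sum_a\cB_i^a(z;T^a\phi_i)\,.
\end{equation}

With $\kappa_q=\kappa_{\bar q}=2z'$ and $\kappa_g=2-z$, we define
\begin{equation}\label{eq:calI}
\begin{split}
\cI[V]={}&\frac1{\ep^2}\sum_{i<j}\Big(\frac{\mu^2}{-s_{ij}}\Big)^{\ep}\,\frac{\mathcal S_{ij}}{s_{ij}}\\
&+\frac1\ep\sum_i\int_0^1\dd z\,\Big[\frac{\kappa_i(z)}{z}\,W_i(z)\Big]_+ .
\end{split}
\end{equation}
The bracket $[\;]_+$ removes the multiples of $1/z$ and $1/z'$ that are singular at the endpoints. Propagators and invariants carry their usual $i0$. We also need the colour operator
\begin{equation}\label{eq:boldI}
\mathbf I=\frac2{\ep^2}\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\Big(\frac{\mu^2}{-s_{ij}}\Big)^{\ep}-\frac1\ep\sum_i b_i\,,
\end{equation}
with $b_q=b_{\bar q}=2C_F$ and $b_g=C_A$.

Our first result is that, \emph{for every model and process of section~\ref{sec:setup},}
\begin{equation}\label{eq:main}
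\boxed{\;\bar\cA_2-a_s\,\mathbf I\,\bar\cA_1=\cA_2-a_s\,\cI[V]+\cO(\ep)\,.\;}
\end{equation}
The right-hand side needs four-dimensional numerators only. The left-hand side is the usual finite remainder. Indeed, the residues of the massless external fields add $C_F/(2\ep)$ per quark and $(4T_Fn_f-5C_A)/(6\ep)$ per gluon to $\mathbf I$. This turns the $b_i$ into the familiar constants $\frac32C_F$ and $\frac{11}6C_A-\frac23T_Fn_f$~\cite{Catani}.

We first show that $\cI[\bar V]=\mathbf I\,\bar\cA_1$. The three subsequent subsections establish
\begin{equation}\label{eq:diff}
\bar\cA_2-\cA_2=a_s\,\cI[\bar V-V]+\cO(\ep)\,.
\end{equation}
Together these two statements give~\eqref{eq:main}.

\subsection{Ward identities}\label{sec:ward}

Suppose that $V$, restricted to four-dimensional legs, is generated by a gauge-invariant functional and satisfies (Z). We claim that
\begin{equation}\label{eq:reduce}
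\cI[V]=\mathbf I\,\cA_1
\end{equation}
exactly in $\ep$. The identities behind this are standard in factorisation proofs~\cite{CSS}. We rederive them in the form needed here.

Let $S$ be the sum of this functional and of the massless classical action, taken to first order in $V$. Gauge invariance gives the Noether identity
\begin{equation}\label{eq:noether}
\int\Big(\frac{\delta S}{\delta A^a_\mu}\,\partial_\mu\omega^a+\sum_\Phi\frac{\delta S}{\delta\Phi}\,ig_s\omega^aT^a\Phi\Big)=0\,,
\end{equation}
where $\Phi$ runs over all parton fields. We solve the Feynman-gauge field equations recursively, multilinearly in the plane waves of all legs other than $i$. By (Z), each parton wave solves the linearised equations.

Assume that $\delta S/\delta\Phi$ vanishes for all proper subsets of a given set of legs. Then~\eqref{eq:noether} shows that $\delta S/\delta A$ is transverse for that set, and the gauge-fixed equation gives $\Box\,\partial\!\cdot\!A=0$. If the total momentum is off shell, it follows that $\partial\!\cdot\!A=0$ and $\delta S/\delta\Phi=0$. The induction stops at the full set, whose momentum $-p_i$ is on shell. We omit this component of the solution, and $\delta S/\delta\Phi$ is then the amputated amplitude with leg $i$ open. Its transversality means that $\cA_1$ vanishes when a gluon polarisation is replaced by the momentum. The other polarisations need only obey $e_j\cdot p_j=0$. The second term of~\eqref{eq:sigma} therefore drops out, and
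\begin{equation}
\mathcal S_{ij}=2s_{ij}\,\mathbf T_i\!\cdot\!\mathbf T_j\,\cA_1\,.
\end{equation}

Next we add a wave $\phi$ of momentum $z'p_i$, and omit also the new top component, of momentum $-zp_i$. We take $\omega\propto e^{-izp_i\cdot x}$ in~\eqref{eq:noether}. The first term gives $-iz\cB_i^a$. In the second, $\delta S/\delta\Phi$ is non-zero only for the set of all legs but $\phi$. Hence
\begin{equation}
z\,\cB_i^a(z;\phi)=g_s\,\cA_1\big|_{\phi_i\to T^a\phi}\,,
\end{equation}
so that $W_i=\mathbf T_i^2\cA_1$. The integral of $[\kappa_i/z]_+$ is $-2$ for quarks and $-1$ for gluons, which proves~\eqref{eq:reduce}.

This applies to $\bar V$. Although the tree lines of $\bar\cA_1$ and $\bar\cB_i$ are $d$-dimensional, only their four-dimensional components propagate. Cutting a gluon line splits a tree into two vectors, each invariant under rotations of the $d-4$ extra dimensions, and such vectors have no extra components.

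\subsection{Removal of the ultraviolet regions}\label{sec:UVrem}

It suffices to prove~\eqref{eq:diff} for heavy masses much larger than the components of the external momenta. The Laurent coefficients of both sides are analytic in the heavy squared masses in the lower half-plane, and the physical amplitudes are their boundary values. The identity then extends to all masses.

Diagrams with two heavy loops are products of finite one-loop factors, and contribute $\cO(\ep)$ to $\bar\cA_2-\cA_2$. In every other diagram, shrinking the heavy loop to a point leaves one loop of massless lines. We subtract $\lambda^2$ from each denominator of that loop, leave the numerators unchanged, and call the resulting difference of the two calculations $\Delta(\lambda^2)$.

For large $\lambda$ there is no IR divergence, so that $\Delta(\lambda^2)=\cO(\ep)$ by~\eqref{eq:UV}. In terms of the finite difference
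\begin{equation}
\nabla\Delta=\sum_{r=0}^N(-1)^r\binom Nr\Delta(r\lambda^2)\,,
\end{equation}
we thus have
\begin{equation}\label{eq:nabla}
\bar\cA_2-\cA_2=\nabla\Delta+\cO(\ep)\,.
\end{equation}

Any one-particle irreducible subgraph other than the heavy loop contains all the modified lines. Its counterterm diagram is therefore a polynomial in $\lambda^2$, which $\nabla$ annihilates for large $N$. Only the counterterm of the heavy loop survives, and it completes that loop to $\bar V$ or $V$. Consequently $\nabla\Delta$ is a sum of integrals $J[\bar f-f]$, where
\begin{equation}\label{eq:J}
J[f]=\nabla\!\int[\dd\bar k]\,\frac{f(k,\tilde k^2;\ep)}{\prod_{c=1}^{\nu}\big[(\bar k+r_c)^2-\lambda^2\big]}
\end{equation}
and the numerators $\bar f$ and $f$ contain $\bar V$ and $V$. For large $N$ these integrals converge in the UV. They have three further properties.

(i) \emph{The $r_c$ can be taken distinct.} A repeated denominator arises only from a heavy gluon self-energy, whose numerator is at most quadratic in the momenta. Tensor reduction gives
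\begin{equation}
\Pi^{\mu\nu}=g^{\mu\nu}\big(\Pi_1+\tilde k^2\,\Pi_2\big)+k^\mu k^\nu\,\Pi_3\,,
\end{equation}
where the $\Pi_j$ depend on $\bar k^2$ only. The $d$-dimensional result has the same form, with barred tensors and $\Pi_2=0$. By (Z), $\Pi_1=\cO(\bar k^4)$ and $\Pi_{2,3}=\cO(\bar k^2)$. We can thus absorb $\Pi^{\mu\nu}/\bar k^2$ in the numerator of the $r=0$ term. The terms with $r\geq1$ keep the repeated denominator. This is immaterial, because below we use only that they are IR finite and make the sum converge. We note for later that
\begin{equation}\label{eq:Pi}
\Pi^{\mu\nu}/\bar k^2\propto k^\mu k^\nu\qquad\text{at}\quad k^2=\tilde k^2=0\,.
\end{equation}

(ii) \emph{The numerators are regular.} We write $\bar k=\bar\ell+P$, with $\bar\ell$ Euclidean and $P$ in the convex hull of the $-r_c$. The Feynman denominator of the heavy loop is
\begin{equation}
\sum_u y_um_u^2-\sum_{u<v}y_uy_v\,(\xi_{uv}\bar\ell+Q_{uv})^2\,,
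\end{equation}
where $\xi_{uv}\in\{0,\pm1\}$ and the $Q_{uv}$ are of the size of the external momenta. For large masses its real part is positive, uniformly in $\bar\ell$. The UV poles are cancelled by the counterterms. Hence $\bar f$ and $f$ are analytic in $k$, $\tilde k^2$ and $\ep$ near $\ep=0$, and they and their derivatives grow at most polynomially. Their Taylor series about $k=\tilde k^2=0$ converge in a domain whose size is set by the heavy masses.

(iii) \emph{We have $\bar f=f$ at $\tilde k^2=\ep=0$.} Every contraction of extra-dimensional indices yields a factor $\tilde k^2$ or $\ep$. For four-dimensional legs, $\bar V-V=\cO(\ep)$ by the one-loop case of~\eqref{eq:UV}.

\subsection{Poles of the massless loop}

We call a vertex of the massless loop collinear if a single external parton $i$, and nothing else, enters it. Let $f_i(z)$ be the integrand at $\lambda=0$ without the two adjacent denominators, evaluated where those lines carry $zp_i$ and $z'p_i$. If a line joins two collinear vertices $i$ and $j$, let $f_{ij}$ be the integrand without the three denominators adjacent to them, evaluated where that line has zero momentum. We claim that for regular $f$
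\begin{equation}\label{eq:poles}
\begin{split}
J[f]&=\cP[f]+\cO(\ep^0)\,,\\
\cP[f]&=\frac1{\ep^2}\sum_{(ij)}\Big(\frac{\mu^2}{-s_{ij}}\Big)^{\ep}\frac{f_{ij}}{s_{ij}}-\frac1\ep\sum_i\int_0^1\!\dd z\,[f_i]_+\,.
\end{split}
\end{equation}

We first reduce the claim to polynomial $f$. Up to a factor regular at $\ep=0$, Feynman parameters and a Wick rotation give
\begin{equation}\label{eq:param}
\int\!\dd x\!\int_0^\infty\!\dd t\;t^{1-\ep}\,\langle f\rangle\;\nabla\big(t+F+\lambda^2-i0\big)^{-\nu}.
\end{equation}
Here $F=-\sum_{b<c}x_bx_c(r_b-r_c)^2$, and $\langle f\rangle$ is the average over the Euclidean sphere of radius $\sqrt t$ centred on $P=-\sum_cx_cr_c$. This average is analytic in $\ep$, since the fraction $\rho=-\tilde k^2/t$ has the weight $-\ep(1-\ep)\rho^{-1-\ep}(1-\rho)$, a distribution that is analytic at $\ep=0$.

The terms with $r\geq1$ have no poles at bounded $t$, and the full sum has none for $t>\max|F|$. All poles therefore come from the $r=0$ term on a compact set. There, \eqref{eq:param} is a meromorphic family of distributions applied to $\langle f\rangle$~\cite{Atiyah}. Its pole coefficients depend continuously on finitely many derivatives of $f$, and so do those of $\cP[f]$. By (ii), the Taylor series of $f$ converges on this set with all its derivatives. It is thus enough to prove~\eqref{eq:poles} for the IR poles of ordinary tensor integrals.

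For $\nu=1$ there is no IR pole. For $\nu=2$ there is one only if $F=0$. Then $t^{-1-\ep}\to-\delta(t)/\ep$ in~\eqref{eq:param} gives~\eqref{eq:poles}.

For $\nu=3$, the terms with powers of $t$ in the numerator are IR finite. What remains is
\begin{equation}
-(\mu^2e^{\gamma_E})^\ep\,\Gamma(1+\ep)\int\dd x\,f(P)\,F^{-1-\ep}\,.
\end{equation}
With one collinear vertex, $F=-x_3(x_1s_1+x_2s_2)$, where $s_{1,2}$ are the two non-zero virtualities. With two collinear vertices, $F=-s_{ij}x_1x_2$. In both cases~\eqref{eq:poles} follows from $x^{-1-\ep}=-\delta(x)/\ep+(1/x)_++\cO(\ep)$.

For $\nu>3$ we use Dittmaier's reduction to triangles~\cite{Dittmaier}. On a collinear segment the other denominators are linear in $z$. Their partial fractions define a sum of triangle integrands with constant coefficients, in which a triangle shared by two segments is counted once. This sum has the same $f_i$ and $f_{ij}$ as the original integrand, and the result of~\cite{Dittmaier} is that the two tensor integrals have the same IR singularities. Since $\cP$ is linear, \eqref{eq:poles} follows.

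By (iii) we can write $\bar f-f=\ep f^{(1)}+\tilde k^2f^{(2)}$ with regular $f^{(1,2)}$. The integral $J[\tilde k^2f^{(2)}]$ is $\ep$ times an integral in $6-2\ep$ dimensions~\cite{BM}. With distinct denominators, tensor integrals have no soft or collinear divergence in six dimensions, and the Taylor argument extends this to $f^{(2)}$. This term is therefore $\cO(\ep)$. It also drops out of $\cP$, which is evaluated at $\tilde k=0$. Applying~\eqref{eq:poles} to $f^{(1)}$, we obtain
\begin{equation}\label{eq:gain}
J[\bar f-f]=\cP[\bar f]-\cP[f]+\cO(\ep)\,.
\end{equation}

\subsection{Sum over diagrams}

Consider a tree-level collinear vertex together with the numerators of its two loop propagators. The splitting of a gluon into quarks vanishes on the segment, as $\slashed p\slashed e\slashed p=0$. So does the splitting into ghosts, as $p\cdot e=0$. In the remaining cases a gluon of momentum $zp$, index $\alpha$ and colour $a$ is emitted. The factor is $ig_sT^a$ times
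\begin{equation}\label{eq:split}
\begin{split}
q:&\quad z'\slashed p\,\bar\gamma^\alpha\phi=2z'p^\alpha\phi\,,\\
g:&\quad(2-z)\,p^\alpha e^\beta-(1+z)\,e^\alpha p^\beta\,,
\end{split}
\end{equation}
and antiquarks behave like quarks. These tensors are four-dimensional, and they are the same in both calculations.

A heavy loop next to the splitting does not contribute. A self-energy on either adjacent line gives zero, by~\eqref{eq:Pi} and the transversality of~\eqref{eq:split} to $p$. If the collinear vertex is itself a heavy loop, all its momenta are multiples of $p$ and all its invariants vanish. It then consists of terms linear in $p$, which vanish by (Z), and of a term $p^\alpha p^\beta(p\cdot e)=0$.

Cutting the two adjacent lines therefore produces exactly the diagrams of $\cB_i$. For two gluons there is a symmetry factor $1/2$. It is compensated because the two terms in~\eqref{eq:split} contribute equally, by Bose symmetry under $z\leftrightarrow z'$ and the antisymmetry of $f^{abc}$. Including the loop factor $i/(16\pi^2)$, the collinear terms of $\cP$ add up to
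\begin{equation}
\frac{i\cdot ig_s}{16\pi^2}\Big(\!-\frac1\ep\Big)\int_0^1\!\dd z\,\Big[\kappa_i\sum_a\cB^a_i(z;T^a\phi_i)\Big]_+ .
\end{equation}
Summed over $i$, this is $a_s$ times the second line of~\eqref{eq:calI}.

A soft line must be a gluon, since the quark factor in~\eqref{eq:split} vanishes at $z=1$. At $z=0$ the tensors~\eqref{eq:split} reduce to $\sigma$, and removing the soft gluon leaves the diagrams of $\cA_1$. The loop, the three propagators and the two vertices supply the factor $\frac{i}{16\pi^2}(-i)\,i^2(ig_s)^2=a_s$. This gives the first line of~\eqref{eq:calI}.

The sum of $\cP[f]$ over all diagrams is thus $a_s\cI[V]$. Likewise, the sum of $\cP[\bar f]$ is $a_s\cI[\bar V]$. With~\eqref{eq:nabla} and~\eqref{eq:gain}, this proves~\eqref{eq:diff} and hence~\eqref{eq:main}.

\section{Higgs production in gluon fusion}\label{sec:H}

\subsection{The missing term}

We now evaluate~\eqref{eq:diff} for $gg\to H$ through a top quark of mass $m$, with the usual Dirac Feynman rules. We choose $e_i\cdot p_j=0$ and define
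\begin{equation}
\tau=\frac s{m^2}\,,\quad \cN=\frac{\alpha_sm^2}{\pi v}\,,\quad\cT=\cN\,\delta^{a_1a_2}\,e_1\!\cdot\!e_2\,,
\end{equation}
where $s=s_{12}$ and $v$ is the Higgs vacuum expectation value.

A top loop with one Higgs boson and $r$ gluons, of momenta $k_j$ and polarisations $\eta_j$, contains the trace
\begin{equation}
\mathrm{tr}\big[(\bar{\slashed q}_0+m)\,\slashed\eta_1\,(\bar{\slashed q}_1+m)\cdots\slashed\eta_r\,(\bar{\slashed q}_r+m)\big]\,,
\end{equation}
with $q_{j-1}-q_j=k_j$ and denominators $D_j=\bar q_j^2-m^2$. For $r=2,3$, the only non-zero terms that involve $\tilde q$ have two factors $\tilde{\slashed q}$ and one factor $m$. Since $\tilde{\slashed q}$ anticommutes with the four-dimensional matrices, the three placements of $m$ among these factors have signs $-,+,-$. The part of the trace lost in four dimensions is then $-4m\,\tilde q^2n_r$, with $n_2=\eta_1\cdot\eta_2$ and
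\begin{equation}
\begin{split}
n_3={}&(\eta_2\!\cdot\!\eta_3)\,\eta_1\!\cdot\!(q_0+q_1-k_3)\\
&+(\eta_1\!\cdot\!\eta_3)\,\eta_2\!\cdot\!(k_3-k_1)\\
&+(\eta_1\!\cdot\!\eta_2)\,\eta_3\!\cdot\!(q_2+q_3+k_1)\,.
\end{split}
\end{equation}
The $Hgg$ and $Hggg$ components of $E=\bar V-V$ are therefore
\begin{equation}
\begin{split}
E_2&=\cN\delta^{a_1a_2}n_2\,K\,,\qquad K=\frac12+\!\int\!\frac{[\dd\bar q]\;\tilde q^2}{D_0D_1D_2}\,,\\
E_3&=-g_s\cN\!\!\sum_{\rm orderings}\!\!\mathrm{tr}(T^{a_1}T^{a_2}T^{a_3})\!\int\!\frac{[\dd\bar q]\;\tilde q^2\,n_3}{D_0D_1D_2D_3}\,.
\end{split}
\end{equation}
The term $1/2$ accounts for the one-loop $R_2$ vertex. No such vertex is needed for $E_3$.

We need $K$ for one light-like leg and two virtualities $s_{1,2}=m^2\tau_{1,2}$. With $\mathcal F=m^2-x_3(x_1s_1+x_2s_2)$,
\begin{equation}\label{eq:K}
\begin{split}
K(s_1,s_2)&=\frac12-e^{\gamma_E\ep}\,\Gamma(1+\ep)\int\dd x\,\Big(\frac{\mathcal F}{\mu^2}\Big)^{-\ep}\\
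&=\ep\sum_{n\geq0}c_n\,\frac{\tau_1^{n+1}-\tau_2^{n+1}}{\tau_1-\tau_2}+\cO(\ep^2)\,,
\end{split}
\end{equation}
where
\begin{equation}
c_0=\frac12\ln\frac{m^2}{\mu^2}\,,\qquad c_{n\geq1}=-\frac{(n!)^2}{n\,(2n+2)!}\,.
\end{equation}
We also need the box with numerator $s\,\tilde q^2$ whose only non-zero invariants are $s$ and $us$. Up to $\cO(\ep^2)$ it is
\begin{equation}\label{eq:X}
\begin{split}
X(u)&=\ep\int\frac{\tau\,\dd x}{1-\tau x_3(x_0+ux_1)}\\
&=-2\ep\sum_{n\geq1}\frac{n+1}n\,c_n\tau^n\,\frac{1-u^n}{1-u}\,.
\end{split}
\end{equation}
Both series follow from Dirichlet's integral, and they converge for $|\tau|<4$ in the cases used below.

We label the gluons of $z\cB_1[E]$ by their colours. Gluon $a$ has momentum and polarisation $zp_1$, gluon $b$ has $(z'p_1,e_1)$, and gluon $c$ has $(p_2,e_2)$. We write
\begin{equation}
z\,\cB_1=ig_sf^{abc}\,\cN\,(e_1\!\cdot\!e_2)\,w(z)\,,
\end{equation}
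so that $W_1=C_A\,w(z)\,\cT$.

Two diagrams contain $E_2$. In them, two gluons merge into the current
\begin{equation}
-g_sT^{a_1}\frac{2(\eta_1\!\cdot\!k_2)\eta_2-2(\eta_2\!\cdot\!k_1)\eta_1+(\eta_1\!\cdot\!\eta_2)(k_1\!-\!k_2)}{(k_1+k_2)^2},
\end{equation}
where $(T^a)_{bc}=-if^{abc}$ acts on the colour of the second gluon. Merging $a$ with $c$ contributes $K(zs,s)$ to $w$. Merging $b$ with $c$ contributes $zK(z's,s)/(2z')$.

In $E_3$, reversing an ordering changes the sign of the integral. The three cyclic orderings thus share the colour factor $if^{abc}/2$. Table~\ref{tab:box} lists their contributions.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lll}
Order & $n_3/(e_1\!\cdot\!e_2)$ & Contribution to $w(z)$\\ \hline
$abc$ & $D_0-D_1-\frac{zs}2$ & $\frac12\big[K(s,0)-K(z's,0)\big]+\frac z4X(z')$\\
$bca$ & $D_2-D_3$ & $\frac12\big[K(z's,0)-K(zs,s)\big]$\\
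$cab$ & $-\frac{zs}2$ & $\frac z4X(z)$
\end{tabular}
\caption{Box contributions to the collinear function of $gg\to H$.}
\label{tab:box}
\end{table}

We add the five terms and insert~\eqref{eq:K} and~\eqref{eq:X}. With $K_s=K(s,0)$, and up to $\cO(\ep^2)$,
\begin{equation}\label{eq:w}
\begin{split}
\frac{w(z)}z={}&K_s\Big(\frac1z+\frac1{2z'}\Big)\\
&-\frac\ep2\sum_{n\geq1}\frac{c_n\tau^n}n\Big(\frac{1-z'^{\,n}}z+\frac{1-z^n}{z'}\Big).
\end{split}
\end{equation}
We multiply by $\kappa_g=2-z$ and integrate with the plus prescription. The first line gives $-K_s/2$. The last bracket is symmetric under $z\leftrightarrow z'$, so that it gives $3H_n$, where $H_n=\sum_{j\leq n}1/j$. The second gluon contributes the same amount.

The soft term follows from
\begin{equation}
(\sigma_1^\alpha)^\beta(\sigma_{2\alpha})_\beta=\tfrac52\,s\,e_1\!\cdot\!e_2
\end{equation}
and $\mathbf T_1\!\cdot\!\mathbf T_2=-C_A$. As a check, the two endpoint residues of $\kappa_gw/z$ are $2K_s$ and $K_s/2$, and they reproduce the factor $5/2$.

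Altogether, up to $\cO(\ep)$,
\begin{equation}\label{eq:ggH}
\boxed{\;\frac{\bar\cA_2-\cA_2}{a_sC_A\cT}=3h(\tau)-\Big[\frac5{2\ep^2}\Big(\frac{\mu^2}{-s}\Big)^{\ep}+\frac1\ep\Big]K_s\;}
\end{equation}
where $K_s$ is given by the first line of~\eqref{eq:K} and
\begin{equation}\label{eq:h}
\begin{split}
h(\tau)&=\sum_{n\geq1}\frac{[(n-1)!]^2}{(2n+2)!}\,H_n\,\tau^n\\
&=\int_0^1\!\dd x\!\int_0^{1-x}\!\!\dd y\,\big[\mathrm{Li}_3(xy\tau)+S_{1,2}(xy\tau)\big]\,.
\end{split}
\end{equation}
Here $S_{1,2}$ is the Nielsen polylogarithm.

The operator $\mathbf I$ would give $2$ in place of $5/2$. The naive remainder $\cA_2-a_s\mathbf I\cA_1$ is therefore not even finite, and its pole has a non-polynomial residue. Nor does the effect decouple. For large $m$ we have $\bar\cA_1\to-\tau\cT/6$ and $h\to\tau/24$, so that the term in $h$ alone tends to $-\frac34a_sC_A\bar\cA_1$.

\subsection{Insufficiency of counterterms}\label{sec:nogo}

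The term in $K_s$ might be removed by a modified IR operator acting on the Lorentz indices of the one-loop amplitude. The term in $h$ cannot.

To state this precisely, consider tree and one-loop $gg\to H$ diagrams built from the propagators of the top quark and of the massless QCD fields, with arbitrary local flavour-conserving vertices. Their open indices may be contracted with any tensor that, at each order in $\ep$, is polynomial in the momenta, the polarisations, $1/s$ and $L=\ln(-s/\mu^2)$. All coefficients may be Laurent series in $\ep$ with any dependence on $m$. We call a finite sum of such terms \emph{admissible}. This covers the insertion of any one- or two-loop counterterm. It also covers every multiplicative IR factor of the usual form, applied to $\cA_1$ or to $\bar\cA_1$.

Our second result is that \emph{no admissible term, added to the two-loop $gg\to H$ diagrams with four-dimensional numerators, reproduces $\bar\cA_2$ or its finite remainder up to $\cO(\ep)$.}

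The counterterm diagrams in $\cA_2$, the subtraction $\mathbf I\bar\cA_1$ and the $K_s$ term of~\eqref{eq:ggH} are all admissible. We thus have to show that $h$ is not admissible up to $\cO(\ep)$. We expand in $L^l\tau^n$ and study the coefficients at large $n$.

By flavour conservation, a loop consists either of massless lines or of top lines. Trees, massless loops, tadpoles and top bubbles with light-like momentum give finitely many powers of $\tau$. The remaining top triangles and bubbles, with any numerators and propagator powers, are combinations of
\begin{equation}
\Gamma(j+\ep)\int\dd x\;x_1^{\,b}x_2^{\,c}\,(1-x_1x_2\tau)^{-j-\ep}\,,
\end{equation}
with integer $j$ and integers $b,c\geq0$. The coefficient of $\tau^n$ in this expression is
\begin{equation}
\frac{\Gamma(n+j+\ep)}{n!}\;\frac{(n+b)!\,(n+c)!}{(2n+b+c+\delta)!}\,,
\end{equation}
with $\delta=2$ for triangles and $\delta=1$ for bubbles. For large $n$ it has the form
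\begin{equation}\label{eq:class}
\binom{2n}n^{-1}\frac{\Gamma(n+\ep)}{\Gamma(n)}\sum_k\ep^kR_k(n)\,,
\end{equation}
where the $R_k$ are rational functions. This form is preserved by sums, by shifts of $n$ and by multiplication with Laurent series in $\ep$. To any fixed order in $\ep$, it therefore holds for the coefficient of $L^0\tau^n$ in every admissible term.

Suppose that such a term equals $h+\cO(\ep)$. We divide~\eqref{eq:class} by $\Gamma(n+\ep)/\Gamma(n)=1+\cO(\ep)$ and compare with~\eqref{eq:h}. This gives
\begin{equation}
R_0(n)=\frac{H_n}{n^2(2n+1)(2n+2)}
\end{equation}
for all large $n$. But $H_n\sim\ln n$ is not a rational function of $n$. This contradiction completes the proof.

\section{Models free of infrared rational terms}\label{sec:cure}

\subsection{Second-order Feynman rules}

The obstruction depends on the tree-level rules, because rules that are equivalent in $d$ dimensions can have different four-dimensional projections. We exploit this with two known ideas: the second-order formalism for fermions~\cite{Morgan}, and the interpretation of $\tilde q^2$ as a mass shift~\cite{BM}.

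We write the heavy-fermion Lagrangian as $\bar\psi\cD\psi$, with
\begin{equation}
\cD=\cD_-+\mathcal Y\,,\qquad\cD_\pm=i\slashed D\pm m\,.
\end{equation}
Here $m$ is the diagonal mass matrix, and the covariant operator $\mathcal Y$ contains the singlets. We replace this Lagrangian by
\begin{equation}\label{eq:L2}
\mathcal L'=\bar\psi\,\cD\cD_+\chi+\bar\psi_0\,\cD_-\cD_+\chi_0\,,
\end{equation}
where closed loops of the auxiliary pair $(\bar\psi_0,\chi_0)$ carry an extra weight $-1/2$. Since
\begin{equation}\label{eq:square}
\cD_-\cD_+=-D^2-m^2+\frac{g_s}2\,\sigma^{\mu\nu}G^a_{\mu\nu}T^a\,,
\end{equation}
the propagators are $i/(\bar q^2-m^2)$, and there are finitely many local vertices. The rules for heavy scalars and massless fields are unchanged.

Our third result is that \emph{the model~\eqref{eq:L2} has local, process-independent counterterms such that, for every process of section~\ref{sec:setup},}
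\begin{equation}\label{eq:cure}
\boxed{\;\bar\cA_2-a_s\,\mathbf I\,\bar\cA_1=\cA'_2-a_s\,\mathbf I\,\cA'_1+\cO(\ep)\,.\;}
\end{equation}
The left-hand side belongs to the original model. Primed quantities are computed from~\eqref{eq:L2} with four-dimensional numerators. The proof has three steps.

First, the bare $d$-dimensional amplitudes are unchanged. Dimensional regularisation respects the cyclicity of functional traces, and loops without singlets are even in $m$. Hence
\begin{equation}
\Tr\ln(\cD\cD_+)-\tfrac12\Tr\ln(\cD_-\cD_+)=\Tr\ln\cD\,.
\end{equation}
This holds for arbitrary $d$-dimensional gluon fields, and therefore inside two-loop diagrams.

Second, the renormalised amplitudes are unchanged. An open line $\cD_+^{-1}\cD^{-1}$ is the $\langle\chi\bar\psi\rangle$ propagator of the first-order theory
\begin{equation}
\bar\psi\,\cD\,\psi+\bar\chi\,\cD_+\chi-\bar\chi\psi\,.
\end{equation}
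This theory is renormalised at one loop by the original counterterm $\delta\cD$, by $\delta\cD_+=\delta\cD_-|_{m\to-m}$, and by a local mixing term $-\bar\chi\,\zeta\,\psi$. To first order in the counterterms, the renormalised open line is then the inverse of
\begin{equation}
(\cD+\delta\cD)(1-\zeta)(\cD_++\delta\cD_+)\,.
\end{equation}
This operator is local, so that it supplies one-loop counterterms for~\eqref{eq:L2}. In a closed loop they add
\begin{equation}
\Tr\cD^{-1}\delta\cD+\Tr\cD_+^{-1}\delta\cD_+-\Tr\zeta\,.
\end{equation}
The first term is the original counterterm insertion. The second is cancelled by the auxiliary pair, treated in the same way. The third is scaleless. Keeping the original counterterms for all other vertices, we recover $\bar\cA_1$ and $\bar\cA_2$. The new rules are polynomial, and the numerator of the gluon self-energy is still at most quadratic. Sections~\ref{sec:ct} and~\ref{sec:IR} thus apply, and they give~\eqref{eq:main} with $\cA_2'$ and $V'$ on the right.

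Third, $V'$ can be chosen gauge invariant, exactly in $\ep$, for four-dimensional legs. Let $\mathcal K$ be the four-dimensional form of a second-order kinetic operator, singlets included, for either a fermion or a scalar. Projecting the numerators affects only the vertices. The bare loop is therefore generated by
\begin{equation}
\Tr\ln\big(\mathcal K+\tilde q^2\big)\,,
\end{equation}
where the trace includes the integral over $\tilde q$. Gauge transformations that depend on four coordinates conjugate $\mathcal K$ and commute with $\tilde q^2$. The functional is invariant, and so is each of its Laurent coefficients.

For four-dimensional legs, the one-loop counterterms are the pole and finite parts of the difference between $\bar V$ and this functional, so that they are invariant too. The purely gluonic part of the derivative expansion then starts with $G^a_{\mu\nu}G^{a\mu\nu}$. Condition (Z) is met by adding an $\cO(\ep)$ multiple of this operator, and a two-point vertex proportional to $\tilde k^2$, which vanishes for four-dimensional legs. Section~\ref{sec:ward} now gives $\cI[V']=\mathbf I\cA'_1$, which proves~\eqref{eq:cure}.

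In particular, models whose heavy fields are all scalars need no rewriting.

\subsection{Implementation}

Few additions to the format of~\cite{UFO2} are needed. The vertices of~\eqref{eq:L2} use existing colour and spin tensors. The propagator can be declared in \verb+propagators.py+, with the default denominator:
\begin{verbatim}
S2 = Propagator(
  name      = 'S2',
  numerator = 'Identity(1,2)'
)
\end{verbatim}
The auxiliary field requires one new optional attribute of the \verb+Particle+ class, equal to 1 by default. Leaving out the standard attributes, its declaration reads
\begin{verbatim}
t0 = Particle(
  ...
  propagator  = propagators.S2,
  loop_weight = -0.5
)
\end{verbatim}
Counterterm vertices also need a symbol for scalar products of $(d-4)$-dimensional momenta, which~\eqref{eq:UV} already requires for off-shell amplitudes. Condition (Z) introduces positive powers of $\ep$, and the existing expansion dictionaries can store them. The two-loop counterterms are fixed once per model by~\eqref{eq:UV}. We have not evaluated them for the rules~\eqref{eq:L2}.

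A program that keeps the Dirac rules can use~\eqref{eq:main} instead. The subtraction then needs no further model data. Its cost is a one-fold integral, for each parton, of a one-loop amplitude with one more gluon.

\section{Conclusion}\label{sec:concl}

The one-loop design of UFO models, in which local vertices repair four-dimensional numerators, does not carry over unchanged to on-shell two-loop amplitudes. With the standard Feynman rules, $gg\to H$ misses the term~\eqref{eq:ggH}, and neither counterterms nor multiplicative IR factors can restore it. This answers the question left open in~\cite{LPZZ1,DT}: rational terms of IR origin do not cancel in general.

For diagrams with a closed massive loop we have given two solutions at any multiplicity, the subtraction~\eqref{eq:main} and the model~\eqref{eq:L2}. They cover the complete two-loop QCD amplitudes for top-induced production of any number of Higgs bosons and jets, and the corresponding amplitudes with new heavy coloured scalars or fermions. They do not cover diagrams in which both loops are massless, heavy external particles, or couplings with $\gamma_5$. These cases remain open.

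\end{document}
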